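# Short proofs of the Bao–Song theorems on symmetric subgroup schemes and quantum Frobenius splittings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao and Song proved that the dual ıcanonical basis of a quasi-split ıquantum group spans the coordinate ring of a symmetric subgroup scheme. They also constructed a quantum Frobenius splitting of that ıquantum group. We give short proofs of both theorems in their original generality. We assume neither Watanabe's stability theorem nor any higher Serre relations. The first proof also shows that the symmetric subgroup scheme is the fixed-point scheme of the involution over $\mathbb Z$, as Bao and Song expected.

## 1. Introduction

Two results of [BS] are called main theorems: its Theorem 1, and its Theorem 3 (stated precisely in its §4.2). They are Theorems A and B below. After the preliminaries in §2, they are proved independently in §3 and §4.

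### 1.1 Notation

We follow the conventions of [L1]. Fix a quasi-split ıroot datum, that is:

- a symmetrizable root datum with weight lattice $X$, root lengths $\epsilon_i$, and linearly independent simple roots $\alpha_i$ and coroots $\alpha_i^\vee$;
- an involution $\tau$ of the Cartan datum;
- an involution $\theta$ of $X$ with $\theta\alpha_i=-\alpha_{\tau i}$ and, dually, $\theta\alpha_i^\vee=-\alpha_{\tau i}^\vee$.

Write $\lambda_i=\langle\alpha_i^\vee,\lambda\rangle$, and let $\bar\lambda$ be the class of $\lambda$ in $X_\imath=X/(1-\theta)X$. Adding $\nu-\theta\nu$ with $\nu$ dominant shows that every class contains weights with all $\lambda_i$ as large as we like. We write $\lambda\gg0$ for these. Also,
$$\text{the torsion of }X_\imath\text{ is killed by }2.\tag{1}$$
Indeed, if $n\bar\lambda=0$ with $n\neq0$, then $\theta\lambda=-\lambda$, so $2\lambda=(1-\theta)\lambda$.

Let $U$ be the quantum group, with $q_i=q^{\epsilon_i}$ and $K_i=K_{\alpha_i^\vee}^{\epsilon_i}$. The right coideal subalgebra $U^\imath$ is generated by the $K_h$ with $\theta h=h$ and by
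$$B_i=F_i+Y_i,\qquad Y_i=\varsigma_iE_{\tau i}K_i^{-1}.$$
Here $\varsigma_i\in q^{\mathbb Z}$, $\varsigma_i\varsigma_{\tau i}=q_i^{-a_{i,\tau i}}$, and $\varsigma_i=1$ if $a_{i,\tau i}=0$. At $q=1$, $B_i$ becomes $b_i=f_i+e_{\tau i}$. We also write $\theta$ for the involution $e_i\leftrightarrow f_{\tau i}$ extending $\theta$.

The modified algebra $\dot U^\imath$ has idempotents $1_\zeta$ for $\zeta\in X_\imath$. A left subscript indicates a form over $\mathcal A=\mathbb Z[q^{\pm1}]$ or a base change of it. The Verma module and the simple module of highest weight $\lambda$ are $M(\lambda)$ and $L(\lambda)$, with generator $v_\lambda$.

When $i$ is fixed, $[n]$ denotes the quantum integer in $q_i$. Put $W_n=\{n,n-2,\dots,-n\}$ and $W_{-1}=\emptyset$, and define
$$C_n(x)=\frac1{[n]!}\prod_{k\in W_{n-1}}(x-[k]),\qquad D_n(x)=\frac{x\,C_{n-1}(x)}{[n]},\qquad D_0=1.$$
Set $B_i^{(n)}=B_i^n/[n]!$ if $\tau i\ne i$, and $B_i^{(n)}=C_n(B_i)$ if $\tau i=i$. The *ıdivided power* $B^{(n)}_{i,\bar\lambda}$ is $D_n(B_i)1_{\bar\lambda}$ if $\tau i=i$ and $n\equiv\lambda_i\pmod 2$. Otherwise it is $B_i^{(n)}1_{\bar\lambda}$.

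### 1.2 The theorems

For Theorem A, assume finite type, and take $\{\varsigma_i,\varsigma_{\tau i}\}=\{1,q_i\}$ when $a_{i,\tau i}=-1$. Specialize $q$ to $1$. Let $\mathbf O\subset\operatorname{Hom}({}_{\mathbb Z}\dot U,\mathbb Z)$ be the coordinate ring of the Chevalley group scheme $\mathbf G$. Let $\mathbf O^\imath\subset\operatorname{Hom}({}_{\mathbb Z}\dot U^\imath,\mathbb Z)$ be the span of the dual ıcanonical basis. For $f\in\mathbf O$, define its restriction by $\operatorname{res}(f)(u)=\sum_\lambda f(u1_\lambda)$.

**Theorem A.** *Restriction maps $\mathbf O$ onto $\mathbf O^\imath$, and its kernel is the ideal of the fixed-point scheme $\mathbf G^\theta$. Moreover:*

1. *$\mathbf O^\imath$ is a commutative Hopf algebra, and $\operatorname{res}$ is a Hopf algebra map.*
2. *$\mathbf G^\imath=\operatorname{Spec}\mathbf O^\imath$ is a closed subgroup scheme of $\mathbf G$.*
3. *$\mathbf O^\imath\otimes R$ is reduced for every integral domain $R$ of characteristic $\ne2$.*
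4. *If $k$ is algebraically closed of characteristic $\neq2$, then $\mathbf G^\imath(k)$ is the symmetric subgroup $\mathbf G(k)^\theta$, and $\mathbf O^\imath\otimes k$ is its coordinate ring.*

This corrects two slips in [BS]. Its introduction adds "cocommutative" to part 1, which would make every symmetric subgroup abelian. Its §3 prints $\{1,q_i^{-1}\}$ for the parameters, which contradicts its standing condition on $\varsigma_i\varsigma_{\tau i}$. Our estimate in Lemma 4 holds for either choice.

For Theorem B, allow any Kac–Moody type. Let $l>1$ be odd and prime to all $\epsilon_i$, and let $\xi$ be a primitive $l$-th root of unity. Let $\mathcal A_2$ be $\mathcal A$ with all $q^n+q^{-n}$ inverted, including $2$. For a ring $\mathbb Z[\xi]\subset R\subset\mathbb Q(\xi)$, write ${}_R\dot{\mathfrak U}^\imath$ and ${}_R\dot U^\imath$ for the specializations at $q=1$ and $q=\xi$.

**Theorem B.**

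1. *The elements $B_i^{(n)}1_\zeta$ lie in ${}_{\mathcal A_2}\dot U^\imath$. For $R=\mathbb Z[\xi,\frac12]$ there is a unique $R$-algebra homomorphism*
$$\mathrm{Fr}'_\imath:{}_R\dot{\mathfrak U}^\imath\to{}_R\dot U^\imath,\qquad B_i^{(n)}1_\zeta\mapsto B_i^{(nl)}1_{l\zeta}.$$
2. *It restricts to the forms over $\mathbb Z[\xi]$.*
3. *It splits the quantum Frobenius morphism: $\mathrm{Fr}_\imath\circ\mathrm{Fr}'_\imath=\mathrm{id}$.*

As in [BS], $\mathrm{Fr}_\imath$ is the restriction [BSa] of Lusztig's Frobenius morphism. Parts 1 and 2 do not use its existence.

### 1.3 Previous proofs and what is new

Parts 1–4 of Theorem A are due to Bao and Song [BS]. Song [So] extended them to all finite-type symmetric pairs; here we treat only the quasi-split setting of [BS]. Both papers assume Watanabe's stability theorem for ıcanonical bases. That theorem was first proved through the theory of ıcrystals [W1]. A later, more general proof reduces to real rank one, where it uses the classification [W2, W3]. Given stability, [BS] uses an isomorphism coming from the $K$-matrix, completed algebras, a separate reducedness argument, and Vust's theorem on components.

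The only proof of Theorem B that I know is the computation in [BS, §4]. It develops identities for "double" quantum binomial coefficients and structure constants for the $C_n$. It then combines these with the higher Serre relations of [CLW2].

There are three new points here.

- **Geometry.** One explicit isomorphism gives flatness, reducedness and control of the components of $\mathbf G^\theta$ (Proposition 3). The Hopf structure then needs no construction. To my knowledge the equality $\mathbf G^\imath=\mathbf G^\theta$ over $\mathbb Z$, expected in [BS, §1.1.5], is new at the prime $2$. The flatness theorem of [ALRR] concerns automorphisms preserving a pinning, which $\theta$ need not do.
- **Stability.** A direct estimate along $\mathfrak{sl}_2$-strings (Lemma 4) replaces ıcrystals and the rank-one classification.
- **The splitting.** For $\tau i=i$, we diagonalize $B_i$ integrally. The hardest relation in [BS] then becomes an inequality between integers (§4.3).

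Borrowed arguments are credited where they occur.

## 2. Preliminaries

We use the following foundational facts, all of which predate [BS]. Only (F1) is needed for Theorem B, and the others are used in finite type only.

**(F1) Integral form** [BW1, Corollary 6.20; BW2; BeW]. The algebra ${}_{\mathcal A}\dot U^\imath$ is generated by the ıdivided powers and preserves ${}_{\mathcal A}\dot U$. For every $\lambda\in X$, the map $u\mapsto uv_\lambda$ is an isomorphism ${}_{\mathcal A}\dot U^\imath1_{\bar\lambda}\to{}_{\mathcal A}M(\lambda)$.

**(F2) Crystal lattices** [Ka; L1]. Let $\mathcal A_\infty\subset\mathbb Q(q)$ be the local ring at $q=\infty$. Let $\mathcal L(\lambda)$ be the $\mathcal A_\infty$-span of the canonical basis of $L(\lambda)$. An *$i$-string vector* is a nonzero vector $x_k=F_i^{(k)}x$, where $x\in\mathcal L(\lambda)$ is a weight vector killed by $E_i$.

- For each $i$, the $i$-string vectors span $\mathcal L(\lambda)$.
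- Those with $k\geq1$, for varying $i$, span all weight spaces of $\mathcal L(\lambda)$ except the highest.
- The embedding $L(\mu+\lambda)\to L(\mu)\otimes L(\lambda)$ preserves these lattices. Modulo $q^{-1}$, it sends distinct canonical basis elements to distinct tensors of canonical basis elements.

**(F3) Definition of the ıcanonical bases** [BW1, Theorems 5.7 and 6.17]. The module $L(\lambda)$ has an involution $\psi$ that is semilinear for $q\mapsto q^{-1}$, fixes $v_\lambda$, and commutes with the $B_i$. Its ıcanonical basis is a $\psi$-fixed basis of both ${}_{\mathcal A}L(\lambda)$ and $\mathcal L(\lambda)$, congruent to the canonical basis modulo $q^{-1}$.

The ıcanonical basis of ${}_{\mathcal A}\dot U^\imath1_\zeta$ is characterized asymptotically. For $\lambda\gg0$ in the class $\zeta$, the map $u\mapsto uv_\lambda$ sends any given finite part of it injectively into the ıcanonical basis of $L(\lambda)$.

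**(F4) The Chevalley scheme** [L1, 25.2.1; L2; J, II.1]. The ring $\mathbf O$ is spanned by the specializations of the integral matrix coefficients $x\mapsto\varphi(x(v_{\lambda'}\otimes v_{\lambda''}))$ of the modules ${}^\omega L(\lambda')\otimes L(\lambda'')$, where $\omega$ is the Chevalley involution. The scheme $\mathbf G$ is integral and smooth over $\mathbb Z$. Multiplication embeds the big cell $\mathbf N^+\times\mathbf T\times\mathbf N^-$ as an open subscheme.

If $\tau i\ne i$, then $Y_iF_i=q_i^2F_iY_i$, so
$$B_i^{(n)}=\sum_c q_i^{c(n-c)}F_i^{(n-c)}Y_i^c/[c]!.\tag{2}$$
For $\tau i=i$ we use the following fact, which goes back to Koornwinder [Ko]. Let $U_i$ be generated by $E_i,F_i,K_i^{\pm1}$, and let $V_n$ be its simple module of highest weight $n$.

**Lemma 1.** *Let $\tau i=i$ and $m\in\mathbb Z$. Then $B_i+[m]K_i^{-1}$ is diagonalizable on $V_n$, with eigenvalues among the $[m+k]$, $k\in W_n$.*

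*Proof.* On $V_1$ its matrix is $\begin{pmatrix}q_i^{-1}[m]&1\\1&q_i[m]\end{pmatrix}$, which has eigenvalues $[m\pm1]$. We have
$$\Delta(B_i+[m]K_i^{-1})=(B_i+[m]K_i^{-1})\otimes K_i^{-1}+1\otimes B_i.$$
So the claim follows by induction for $V_1^{\otimes n}$, which contains $V_n$. ∎

The next lemma is due to Watanabe [W1, W4].

**Lemma 2.** *Let $V$ be a finite-dimensional weight $U$-module and let $w=1_\zeta w\in V$. For $\lambda\gg0$ in the class $\zeta$, there is a $\dot U^\imath$-map $L(\lambda)\to V$ with $v_\lambda\mapsto w$. If $V$ is trivial and $\zeta=0$, any dominant $\lambda$ in the class will do.*

*Proof.* By (F1) there is such a map on $M(\lambda)$. The kernel of $M(\lambda)\to L(\lambda)$ is generated by the highest weight vectors $F_i^{(\lambda_i+1)}v_\lambda$. By (F1), they also generate it over $\dot U^\imath$.

These vectors equal $B_i^{(\lambda_i+1)}v_\lambda$. For $\tau i\neq i$ this follows from (2). For $\tau i=i$, both vectors vanish in $L(\lambda)$ by Lemma 1. Their difference lies in the span of the $F_i^{(k)}v_\lambda$ with $k\le\lambda_i$, and that span injects into $L(\lambda)$.

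Finally, $B_i^{(\lambda_i+1)}w=0$ in the stated cases, by (2) and Lemma 1. ∎

## 3. Proof of Theorem A

### 3.1 The fixed-point scheme

Write $G\supset B\supset T$ for the complex points of $\mathbf G\supset\mathbf T\mathbf N^+\supset\mathbf T$, and put $H=G^\theta$. The next proof carries out the classical open-orbit argument (compare [V]) over $\mathbb Z$.

**Proposition 3.**

(a) *$\mathbf G^\theta$ is flat over $\mathbb Z$, and is reduced over every field of characteristic $\ne2$.*

(b) *A subspace of a rational $G$-module is $H$-stable if and only if it is stable under $T^\theta$ and all the $b_i$.*

*Proof.* (a) We compute with points over arbitrary commutative rings. Let $\Omega\subset\mathbf G$ be the open subscheme on which $g^{-1}\theta(g)$ lies in the big cell. The involution $\theta$ inverts this element and exchanges $\mathbf N^+$ with $\mathbf N^-$. Uniqueness of the factorization therefore gives
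$$g^{-1}\theta(g)=u_g\,t_g\,\theta(u_g)^{-1},\qquad u_g\in\mathbf N^+,\quad t_g\in\mathbf T,\quad\theta(t_g)=t_g^{-1}.$$

Let $\mathbf S\subset\mathbf T$ be the subtorus on which all $\theta$-fixed characters $\chi$ are trivial. For such $\chi$ we have $\chi(t_g)^2=1$. Since $\Omega$ is integral and $t_1=1$, the function $\chi(t_g)$ equals $1$. Thus $g\mapsto t_g$ maps $\Omega$ to $\mathbf S$.

Consider the homomorphism $\mathbf T\to\mathbf S$, $s\mapsto s^{-1}\theta(s)$. On characters it is injective with cokernel $X_\imath$. By (1), in suitable coordinates it is
$$(z_1,\dots,z_n)\mapsto(z_1^{k_1},\dots,z_m^{k_m}),\qquad k_1,\dots,k_m\in\{1,2\}.$$
So it is flat, and smooth over $\mathbb Z[\frac12]$. Now
$$\mathbf G^\theta\times\mathbf T\times\mathbf N^+\longrightarrow\Omega\times_{\mathbf S}\mathbf T,\qquad(h,s,u)\mapsto(hsu^{-1},s)\tag{3}$$
is an isomorphism, with inverse $(g,s)\mapsto(gu_gs^{-1},s,u_g)$. The target is flat over $\mathbb Z$ and smooth over $\mathbb Z[\frac12]$. Over any base ring, the coordinate ring of $\mathbf G^\theta$ is a subring of that of the source. This proves (a).

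(b) By (3), $HB=\Omega(\mathbb C)$. Since $H\cap B=T^\theta$, the quotient $H/T^\theta$ is open in $G/B$, hence connected. So $H=H^\circ T^\theta$.

The Lie algebra generated by the $b_i$ surjects onto $\operatorname{Lie}G/\operatorname{Lie}B$. Indeed, a bracket of the $b_i$ is the same bracket of the $f_i$ plus terms of greater height. Hence the $b_i$ and $\operatorname{Lie}T^\theta$ generate $\operatorname{Lie}H$, and (b) follows. ∎

### 3.2 Stability

Let $\mu$ be dominant with $\bar\mu=0$. Lemma 2 gives a $\dot U^\imath$-map $\delta:L(\mu)\to\mathbb Q(q)$ with $\delta(v_\mu)=1$. Thus $\delta B_i=0$, and $\delta$ is supported on weights of class $0$.

**Lemma 4.** *We have $\delta(b)\in q^{-1}\mathcal A_\infty$ for every canonical basis element $b\ne v_\mu$.*

*Proof.* Use the non-archimedean absolute value $|f|=2^{\deg f}$ on $\mathbb Q(q)$. Let $N$ be the maximum of $|\delta|$ on $\mathcal L(\mu)$. It suffices to show that $|\delta(x_k)|<N$ for every string vector with $k\ge1$. Then (F2) shows that $N=|\delta(v_\mu)|=1$ and that $|\delta(b)|<1$.

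Put $E_i'=q_i^{-1}E_iK_i^{-1}$. For an $i$-string of highest weight $n$ and $1\le k\le n$,
$$F_ix_{k-1}=[k]\,x_k,\qquad E_i'x_k=q_i^{2k-n-1}[n-k+1]\,x_{k-1}.$$
Both scalars have absolute value $|q_i|^{k-1}$.

Suppose $\tau i=i$. Apply $\delta F_i=-\delta E_i'$ to $x_{k-1}$. This gives $\delta(x_1)=0$, and $|\delta(x_k)|=|q_i|^{-1}|\delta(x_{k-2})|<N$ for $k\ge2$.

Suppose $j=\tau i\ne i$. Since $K_i=K_j$ on weights of class $0$, the equation $\delta B_i=0$ reads
$$\delta F_i=-\varsigma_iq_i^{a_{ij}-1}\,\delta E_j'.$$
By our choice of parameters, the scalar has absolute value at most $|q_i|^{-1}$. We prove
$$|\delta(x_k)|\le|q_i|^{-k}N$$
for $i$-strings and $j$-strings together, by descending induction on the weight. The case $k=0$ is trivial. By symmetry, consider an $i$-string vector $x_k$ with $k\ge1$. Write $x_{k-1}$ as an $\mathcal A_\infty$-combination of $j$-string vectors $y_t$ of the same weight. We have $E_j'y_0=0$, and for $t\ge1$ induction gives $|\delta(E_j'y_t)|=|q_i|^{t-1}|\delta(y_{t-1})|\le N$. Therefore
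$$|q_i|^{k-1}|\delta(x_k)|=|\delta(F_ix_{k-1})|\le|q_i|^{-1}N.\qquad∎$$

The passage from this estimate to stability follows Watanabe's reduction [W2, W3].

**Proposition 5.** *For every dominant $\lambda$, the map $u\mapsto uv_\lambda$ sends the ıcanonical basis elements that it does not kill injectively into the ıcanonical basis of $L(\lambda)$.*

*Proof.* With $\mu$ as above, consider
$$\pi:L(\mu+\lambda)\longrightarrow L(\mu)\otimes L(\lambda)\xrightarrow{\ \delta\otimes1\ }L(\lambda).$$
This map is $\dot U^\imath$-linear by the coideal property, and it sends $v_{\mu+\lambda}$ to $v_\lambda$. By (F1), it preserves the $\mathcal A$-forms and commutes with $\psi$.

By (F2) and Lemma 4, $\pi$ also preserves the crystal lattices. Modulo $q^{-1}$, it sends each ıcanonical basis element $b$ to an element $b'$ that is ıcanonical or zero, and the nonzero $b'$ are distinct. The ıcanonical coordinates of $\pi(b)-b'$ lie in $q^{-1}\mathbb Z[q^{-1}]$ and are invariant under $q\mapsto q^{-1}$. So they vanish, and $\pi(b)=b'$.

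Now take $\mu\gg0$ and apply (F3) to $uv_\lambda=\pi(uv_{\mu+\lambda})$. ∎

### 3.3 Conclusion

*The image of restriction.* Let $b$ be an ıcanonical basis element, and choose a dominant $\lambda$ with $bv_\lambda\ne0$. Let $\varphi$ be the ıcanonical coordinate on $L(\lambda)$ belonging to $bv_\lambda$. By Proposition 5, the element $x\mapsto\varphi(xv_\lambda)$ of $\mathbf O$ restricts to the dual basis element $b^*$.

Conversely, let $w$ be a weight vector in a finite-dimensional $U$-module. By Lemma 2 and Proposition 5, all but finitely many ıcanonical basis elements kill $w$. By (F4), this gives $\operatorname{res}(\mathbf O)\subset\mathbf O^\imath$.

*The kernel.* Write $f\in\mathbf O$ as a matrix coefficient $g\mapsto\varphi(gw)$ of a rational $G$-module. Then $\operatorname{res}(f)=0$ exactly when $\varphi$ kills ${}_{\mathbb C}\dot U^\imath w$. This is the smallest subspace that contains $w$ and is stable under the $b_i$ and the $1_\zeta$.

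The $1_\zeta$ are the projections onto the weight spaces of $T^\theta$, whose character group is $X_\imath$. By Proposition 3(b), the subspace is therefore the span of $Hw$. So $\operatorname{res}(f)=0$ exactly when $f$ vanishes on $H$. By Proposition 3(a), this means that $f$ lies in the ideal of $\mathbf G^\theta$.

Hence $\mathbf O^\imath=\mathbb Z[\mathbf G^\theta]$. Parts 1 and 2 follow because $\mathbf G^\theta$ is a closed subgroup scheme. For part 3, embed $\mathbf O^\imath\otimes R$ in $\mathbf O^\imath\otimes\operatorname{Frac}R$ and use Proposition 3(a). Part 4 follows from part 3 and $\mathbf G^\theta(k)=\mathbf G(k)^\theta$. ∎

## 4. Proof of Theorem B

In any fixed degree, $M(\lambda)\to L(\lambda)$ is an isomorphism of $\mathcal A$-forms for $\lambda\gg0$. So by (F1), identities and integrality in a specialization of ${}_{\mathcal A}\dot U^\imath$ can be tested on the modules $L(\lambda)$.

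### 4.1 Diagonalizing $B_i$

Let $\tau i=i$. Every integer has a unique expression
$$m=lm_1+m_0,\qquad m_0\in W_{l-1},$$
and then $m_1\equiv m\pmod2$. These remainders are the weights of the Steinberg module, a choice suggested by [GK]. Let $c_n,d_n$ denote $C_n,D_n$ at $q=1$.

**Lemma 6.** (a) *For all $m\in\mathbb Z$, the values $C_n([m])$ and $D_n([m])$ lie in $\mathcal A_2$. At $q=\xi$, for $n\ge1$,*
$$C_{nl}([m])=c_n(m_1),\qquad D_{nl}([m])=d_n(m_1)+\operatorname{sgn}(m_0)\,c_{n-1}(m_1).$$

(b) *We have $B_i^{(n)}1_\zeta\in{}_{\mathcal A_2}\dot U^\imath$. For dominant $\lambda$, there is a decomposition ${}_{\mathcal A_2}L(\lambda)=\bigoplus_mL_m$ in which $B_i$ acts on $L_m$ by $[m]$.*

*Proof.* (a) From $[m]^2-[k]^2=[m+k][m-k]$ we obtain
$$C_n([m])=\frac{\prod_{k\in W_{n-1}}[m+k]}{[n]!},\qquad D_n([m])=\frac{C_n([m+1])+C_n([m-1])}{q_i^n+q_i^{-n}}.\tag{4}$$
Up to a unit, $[n]!$ is the product of the cyclotomic factors $\Phi_d(q_i^2)^{\lfloor n/d\rfloor}$ for $d>1$. Those with $d$ even are units in $\mathcal A_2$. For odd $d$, at least $\lfloor n/d\rfloor$ of the numbers $m+k$ are divisible by $d$. This proves integrality.

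For $C_{nl}$, write $k=lk_1+k_0$ with $k_1\in W_{n-1}$ and $k_0\in W_{l-1}$. For fixed $k_1$, the numbers $m+k$ run through all residues modulo $l$, and the multiple of $l$ among them is $l(m_1+k_1)$. At $\xi$, the factors indexed by non-multiples of $l$ cancel between numerator and denominator. Since $[lx]/[l]$ specializes to $x$, what remains is $c_n(m_1)$.

By (4), $D_{nl}([m])$ therefore specializes to the average of $c_n((m+1)_1)$ and $c_n((m-1)_1)$. Both arguments equal $m_1+\operatorname{sgn}(m_0)$ if $m_0\ne0$, and they are $m_1\pm1$ if $m_0=0$. Now use $c_n(x\pm1)=d_n(x)\pm c_{n-1}(x)$.

(b) Fix a parity $p$. Let $P_k=D_k$ if $k\equiv p$, and $P_k=C_k$ otherwise. These polynomials give the ıdivided powers of parity $p$.

Let $k\ge1$ and $k\equiv p$. Both $P_{k-1}$ and $P_k$ vanish at $[m]$ for $m\in W_{k-2}$. At $[\pm k]$ they take the values $(\pm1)^{k-1}u$ and $(\pm1)^ku$, where $u=\prod_{0<t<k}(q_i^t+q_i^{-t})$.

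So for $N\equiv p$, the matrix $(P_k([m]))_{0\le k\le N,\ m\in W_N}$ is block triangular over $\mathcal A_2$. Its diagonal blocks have determinant $\pm2u^2$, apart from one block $(1)$ when $p$ is even. Hence it is invertible.

Thus any polynomial of degree at most $N$ with values in $\mathcal A_2$ at these nodes is an $\mathcal A_2$-combination of the $P_k$. Applying this to $C_n$ gives the first claim. By Lemma 1, a weight vector of parity $p$ is a sum of eigenvectors with eigenvalues $[m]$, $m\in W_N$, for some $N\equiv p$. Applying the same statement to the Lagrange polynomials shows that its components are integral if it is. ∎

### 4.2 The relations to be checked

For $i\ne j$ put $a=-a_{ij}$, and let $h_i=[e_i,f_i]$. At $q=1$ we have
$$\prod_{k\in W_a}(\operatorname{ad}b_i-k)\,b_j=0\qquad(\tau i=i),\tag{R1}$$
$$(\operatorname{ad}b_i)^{a+1}b_j=\begin{cases}h_j-h_i&j=\tau i,\ a=0,\\-4b_i&j=\tau i,\ a=1,\\0&\text{otherwise}\end{cases}\qquad(\tau i\ne i).\tag{R2}$$
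To verify these, apply the operators to $f_j$ and add the $\theta$-image. For (R1), $f_j$ lies in an $\mathfrak{sl}_2$-module on which $b_i$ is diagonalizable with eigenvalues $W_a$. For (R2), expand in the commuting operators $\operatorname{ad}f_i$ and $\operatorname{ad}e_{\tau i}$. The results on $f_j$ are $h_j$, $-2b_i$ and $0$ respectively.

Add the relations that the $1_\zeta$ are orthogonal idempotents and that $b_i1_\zeta=1_{\zeta-\bar\alpha_i}b_i1_\zeta$. Read $(h_j-h_i)1_{\bar\lambda}$ as $(\lambda_j-\lambda_i)1_{\bar\lambda}$. This gives a presentation of ${}_{\mathbb Q(\xi)}\dot{\mathfrak U}^\imath$, as in [CLW1]. Indeed, the leading terms of (R1) and (R2) are the Serre relations. So the presented algebra is spanned by the words $b_{i_1}\cdots b_{i_n}1_{\bar\lambda}$ that correspond to a monomial basis of $U(\mathfrak n^-)$. These words send $v_\lambda$ to a basis of the Verma module, by triangularity and [L1, §33.1].

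Let $Z_i$ be $B_i^{(l)}$ at $q=\xi$. We claim that
$$1_\zeta\mapsto1_{l\zeta},\qquad b_i1_\zeta\mapsto Z_i1_{l\zeta}$$
respects the presentation. The idempotents remain orthogonal by (1). The weight relation is clear if $\tau i\ne i$. If $\tau i=i$, it holds because $C_l$ is odd and $2\bar\alpha_i=0$.

### 4.3 Relation (R1)

We use the adjoint action $x\triangleright u=\sum x_{(2)}uS^{-1}(x_{(1)})$ of $U_i$ on $U$, in the spirit of Carlini's proof of the ıSerre relations [Ca]. For any $i$, it satisfies
$$F_i\triangleright u=F_iu-(K_i^{-1}uK_i)F_i.$$
Now let $\tau i=i$. Then the same formula holds with $Y_i$ or $B_i$ in place of $F_i$. So for $w\in L_m$,
$$B_i(uw)=\big((B_i+[m]K_i^{-1})\triangleright u\big)w.\tag{5}$$

The commutation relations give $Y_i\triangleright F_j=F_i\triangleright Y_j=0$. The ordinary Serre relations give $F_i^{a+1}\triangleright F_j=Y_i^{a+1}\triangleright Y_j=0$. Thus $F_j$ and $Y_j$ each generate a copy of $V_a$. By (5) and Lemma 1,
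$$B_jL_m\subset\bigoplus_{k\in W_a}L_{m+k}.$$
Since $B_j^{(l)}$ is an odd polynomial of degree $l$ in $B_j$, it maps $L_m$ into the sum of the $L_{m'}$ with $m'-m\in W_{la}$. For such $m'$,
$$m_1'-m_1\equiv a\pmod2,\qquad l\,|m_1'-m_1|\le la+2(l-1)<l(a+2).$$
Therefore $m_1'-m_1\in W_a$.

Now specialize to $\xi$. By Lemma 6, $Z_i$ acts on $L_m$ by the scalar $m_1$. So $Z_j$ shifts the eigenvalues of $Z_i$ only by elements of $W_a$. This is (R1).

### 4.4 Relation (R2)

Divided powers with negative exponent are zero. The next lemma contains identities that [L1, 35.2.3] and [BS, §4.3] derive from higher Serre relations.

**Lemma 7.** *Let $c,d,n\ge0$ satisfy $c+d\le a(l-n)$. At $q=\xi$,*
$$\sum_{r+s=a+1}(-1)^sF_i^{(rl-c)}F_j^{(n)}F_i^{(sl-d)}=0.$$

*Proof.* Let $\partial$ be the skew derivation of ${}_{\mathcal A}U^-$ from [L1, 1.2.13]:
$$\partial(xy)=\partial(x)y+K_i^{-1}xK_i\,\partial(y),\qquad\partial F_k^{(t)}=\delta_{ik}\,q_i^{t-1}F_i^{(t-1)}.$$
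We have
$$\partial(F_i^{(t+1)}y)=q_i^tF_i^{(t)}y+q_i^{2t+2}F_i^{(t+1)}\partial y.$$
Induction on the degree of $y$ shows that every $F_i^{(t)}y$ lies in the image. So $\partial$ is surjective over $\mathcal A$.

Let $U^-_{m,n}$ be the part of degree $m$ in $F_i$ and $n$ in $F_j$, involving no other generators. Moving the $F_i$ to the left shows that it is spanned by the products $F_i^ty_{k_1}\cdots y_{k_n}$, where $y_k=F_i^k\triangleright F_j$. As $y_k=0$ for $k>a$, we get $U^-_{m,n}=F_iU^-_{m-1,n}$ for $m>an$. Comparing ranks, $\partial:{}_{\mathcal A}U^-_{m,n}\to{}_{\mathcal A}U^-_{m-1,n}$ is an isomorphism for $m>an$. Hence at $\xi$, the map $\partial^l$ is injective in degree $(m,n)$ for $m\ge an+l$.

Our sum has such a degree. By the quantum Leibniz rule, $\partial^l$ is an ordinary derivation at $\xi$. It sends $F_i^{(t)}$ to $F_i^{(t-l)}$ and kills $F_j^{(n)}$. Applied to the sum, it lowers either $r$ or $s$ by one, and the resulting terms cancel in pairs. ∎

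Let $\tau i\ne i$. At $\xi$ we have $Z_i^r=r!\,B_i^{(rl)}$, so
$$(\operatorname{ad}Z_i)^{a+1}Z_j=(a+1)!\sum_{r+s=a+1}(-1)^sB_i^{(rl)}B_j^{(l)}B_i^{(sl)}.\tag{6}$$
As in [BS], we evaluate (6) on $v=v_{l\lambda}\in M(l\lambda)$, which suffices by (F1). By (2), $B_i^{(sl)}v=F_i^{(sl)}v$.

**Case $j\ne\tau i$.** We claim that
$$B_j^{(l)}F_i^{(sl)}v=\sum_{n\le l}\gamma_nF_j^{(n)}F_i^{(sl)}v$$
with $\gamma_n$ independent of $s$. If $\tau j\neq j$, this follows from (2).

Suppose $\tau j=j$, and let $w$ satisfy $E_jw=0$ and $K_j^{-2}w=zw$. Then $Y_jF_j^{(k)}w$ is $F_j^{(k-1)}w$ times a polynomial of degree one in $z$. So the coefficients of $B_j^{(l)}w$ are universal polynomials in $z$ of degree less than $l$. By Lemma 6(b), applied to $M(k\alpha_j)$, they take values in $\mathcal A_2$ at $z=q_j^{-4k}$ for $0\le k<l$. These nodes remain distinct at $\xi$, so by interpolation the polynomials are regular at $\xi$. For $w=F_i^{(sl)}v$, the value of $z$ specializes to $1$ for every $s$. This proves the claim.

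Since $\tau i\notin\{i,j\}$, the last factor $B_i^{(rl)}$ acts as $F_i^{(rl)}$. So (6) kills $v$, by Lemma 7 with $c=d=0$.

**Case $j=\tau i$.** If $w$ has weight $\mu$ and $E_kw=0$, then
$$E_k^{(c)}F_k^{(n)}w=\begin{bmatrix}\mu_k-n+c\\c\end{bmatrix}F_k^{(n-c)}w.$$
Together with (2), this gives at $\xi$
$$B_i^{(rl)}B_j^{(l)}B_i^{(sl)}v=\sum_{c+d\le l}\gamma_{c,d}\,F_i^{(rl-c)}F_j^{(l-c-d)}F_i^{(sl-d)}v,$$
$$\gamma_{c,d}=\varsigma_i^c\varsigma_j^d\,q_i^{a\binom{c+d}2-(c+d)^2}\begin{bmatrix}l(\lambda_j+sa-1)-ad+c+d\\c\end{bmatrix}\begin{bmatrix}l(\lambda_i-s)+d\\d\end{bmatrix}.$$
There are three kinds of terms.

- If $c+d<l$, the binomial coefficients depend only on their upper entries modulo $l$, so $\gamma_{c,d}$ is independent of $r$ and $s$. For $a\ge1$, these terms cancel in (6) by Lemma 7. For $a=0$, they cancel because $\gamma_{c,0}=\gamma_{0,c}$ and $F_i$ commutes with $F_j$.
- If $c+d=l$ and $c,d>0$, then $F_i^{(rl-c)}F_i^{(sl-d)}=0$ at $\xi$.
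- The remaining coefficients are $\gamma_{l,0}=\lambda_j+sa$ and $\gamma_{0,l}=\lambda_i-s+1$.

Hence (6) sends $v$ to
$$(a+1)!\sum_{s=0}^a(-1)^s\binom as\big(\lambda_j-\lambda_i+(a+1)s\big)F_i^{(al)}v.$$
This equals $(\lambda_j-\lambda_i)v$ for $a=0$, $-4Z_iv$ for $a=1$, and $0$ for $a\ge2$. This is (R2).

### 4.5 Conclusion

We have constructed $\mathrm{Fr}'_\imath$ over $\mathbb Q(\xi)$. It sends $B_i^{(n)}1_\zeta$ to $B_i^{(nl)}1_{l\zeta}$. For $\tau i\ne i$, this is the identity $Z_i^n=n!\,B_i^{(nl)}$. For $\tau i=i$, both $c_n(Z_i)$ and $B_i^{(nl)}$ act on $L_m$ by $c_n(m_1)$. Uniqueness holds because these elements generate over $\mathbb Q(\xi)$.

*Integrality.* For parts 1 and 2, it remains to show that ıdivided powers have images defined over $\mathbb Z[\xi]$. The only images not already ıdivided powers are
$$x=d_n(Z_i)1_{l\bar\lambda},\qquad\tau i=i,\quad n\ge1,\quad n\equiv\lambda_i\pmod 2.$$
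The operator $d_n(Z_i)$ acts on $L_m$ by $d_n(m_1)\in\mathbb Z[\frac12]$. So $x$ is defined over $\mathbb Z[\xi,\frac12]$.

For distinct $k,k'\in\{2,4,\dots,l-1\}$, the elements $[k]$ and $[k]^2-[k']^2=[k+k'][k-k']$ are units in $\mathbb Z[\xi,\frac1l]$. Interpolating in the square of the variable gives an odd polynomial $\sigma$ over this ring with $\sigma([m_0])=\operatorname{sgn}(m_0)$ for all $m_0\in W_{l-1}$. Since $[m]=[m_0]$ at $\xi$, Lemma 6(a) gives
$$x=B^{(nl)}_{i,l\bar\lambda}-\sigma(B_i)\,B^{((n-1)l)}_{i,l\bar\lambda}.$$
So $x$ is also defined over $\mathbb Z[\xi,\frac1l]$. The integral form is free by (F1), and $l$ is odd. Hence $x$ is defined over $\mathbb Z[\xi]$.

*Splitting.* By definition, $\mathrm{Fr}_\imath(u)1_\lambda=\mathrm{Fr}(u1_{l\lambda})$. Lusztig's morphism $\mathrm{Fr}$ divides weights and exponents of divided powers by $l$, and gives zero when they are not divisible. By (1), $\mathrm{Fr}_\imath(1_{l\zeta})=1_\zeta$.

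The element $Z_i1_{l\lambda}$ is a combination of the $F_i^{(c)}E_{\tau i}^{(d)}1_{l\lambda}$ with $c+d$ odd and at most $l$. Only the terms $(c,d)=(l,0)$ and $(0,l)$ survive $\mathrm{Fr}$. Both have coefficient $1$ at $\xi$, because
$$Y_i^l=\varsigma_i^l\,q_i^{-a_{i,\tau i}\binom l2}E_{\tau i}^lK_i^{-l}.$$
So $\mathrm{Fr}(Z_i1_{l\lambda})=b_i1_\lambda$. Thus $\mathrm{Fr}_\imath\circ\mathrm{Fr}'_\imath$ fixes a set of generators over $\mathbb Q(\xi)$, which proves part 3. ∎
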